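\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\te}{\tilde e}

\title{A necessary and sufficient condition for infinitely many cut times of non-homogeneous random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
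\maketitle

\begin{abstract}
We determine which transient, uniformly elliptic Markov chains on $\Z^2$ and $\Z^3$, with bounded increments and drift $O(1/\|x\|)$, have infinitely many cut times. The criterion is the divergence of a series computed from the probabilities of escape from dyadic balls, and it requires no regularity of the transition probabilities. When the escape probabilities behave regularly, the test is explicit and differs from the one-dimensional test; it remains exact in dimension four, but is not necessary in higher dimensions. Sufficiency rests on a theorem valid without the Markov property: in dimension at least two, every uniformly elliptic martingale with bounded increments has, with probability bounded below, polynomially many cut times at any given scale.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

A \emph{cut time} of a random walk is a time at which its past and its future are disjoint. This paper addresses the question of which transient walks have infinitely many of them.

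For simple random walk on $\Z^d$ there are infinitely many whenever $d\ge3$. This is due to Erd\H os and Taylor~\cite{et} for $d\ge5$, Lawler~\cite{lawlerbook} for $d=4$, and James and Peres~\cite{jp} for $d=3$. In general, transience is not enough. James, Lyons and Peres~\cite{jlp} found a transient birth-and-death chain with finitely many cut times, and Cs\'aki, F\"oldes and R\'ev\'esz~\cite{cfr} located the transition for such chains. Benjamini, Gurel-Gurevich and Schramm~\cite{bgs} built counterexamples on graphs of bounded degree, and asked for conditions that guarantee infinitely many cutpoints.

Lo, Menshikov and Wade~\cite{lmw} took up the question for non-homogeneous walks with asymptotically zero drift. In dimension $d\ge2$ they produce separating annuli, and their theorem excludes the critical case of the recurrence classification. The most general sufficient condition known to us is that of Halberstam and Hutchcroft~\cite{hh}, which asks the Green function to decay almost polynomially along the trajectory, and is sharp for birth-and-death chains. Both results detect a one-dimensional kind of separation, by a level set of the norm or of the Green function. We show that in higher dimensions cut times persist well beyond the reach of these results, and we find exactly where they disappear.

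Let $d\ge2$, let $\Xi=(\xi_n;n\ge0)$ be a process in $\Z^d$ with $\xi_0=0$, and let $(\cF_n)$ be its natural filtration. Write $\theta_n:=\xi_{n+1}-\xi_n$ and $\xi[m,n]:=\{\xi_m,\dots,\xi_n\}$.

\begin{definition}
The time $n$ is a \emph{cut time} for $\Xi$ if $\xi[0,n]\cap\xi[n+1,\infty)=\emptyset$. The set of cut times is denoted by $\cT$.
\end{definition}

Our assumptions involve constants $b<\infty$ and $\eps>0$. The first three are to hold a.s.\ for all $n$.
\begin{description}
\item[(B)] The increments are bounded: $\|\theta_n\|\le b$.
\item[(D)] The drift satisfies $\|\Exp(\theta_n\mid\cF_n)\|\le b/(1+\|\xi_n\|)$.
\item[(U)] For each of the $2d$ unit vectors $u\in\Z^d$, $\Pr(\theta_n=u\mid\cF_n)\ge\eps$.
\item[(M)] The process $\Xi$ is a time-homogeneous Markov chain on $\Z^d$, and the preceding bounds hold at every state.
\end{description}
Condition (D) describes the near-critical regime of Lamperti's problem~\cite{mpw}. Both recurrence and transience occur there in every dimension $d\ge2$, even with zero drift~\cite{gmmw}.

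Set $B(z,r):=\{x\in\Z^d:\|x-z\|\le r\}$, $B_k:=B(0,2^k)$, and $\sigma_k:=\min\{n:\xi_n\notin B_k\}$, which is a.s.\ finite by (U). Under (M), write $\Pr_x$ for the law of the chain started at $x$, and define the \emph{escape probabilities}
\begin{equation}\label{eq:e}
e_k:=\inf_{x\notin B_{k+1}}\Pr_x(\Xi\text{ never visits }B_k),\qquad k\ge1 .
\end{equation}
These are positive if $\Xi$ is transient (Lemma~\ref{lem:upper}). For any sequence $e_k\in(0,1]$, put $e_{j,k}:=e_j+\dots+e_k$, with $e_{k+1,k}:=0$, and define $w_1,w_2,\dots$ recursively by
\begin{equation}\label{eq:w}
\sum_{j=1}^k\frac{w_j}{e_{j,k}}=1,\qquad k\ge1 .
\end{equation}
The $w_k$ are non-negative (Lemma~\ref{lem:series}). At times we use a mild regularity condition.
\begin{description}
\item[(R)] There is $C<\infty$ such that $C^{-1}e_j\le e_k\le Ce_j$ whenever $j\le k\le2j$.
\end{description}
Here is our main result.

\begin{theorem}\label{thm:main}
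Suppose that {\rm (B), (D), (U)} and {\rm (M)} hold and that $\Xi$ is transient. Suppose that $d\in\{2,3\}$, or that $d=4$ and {\rm (R)} holds. Then
\[
\#\cT=\infty\text{ a.s.\ if }\sum_kw_k=\infty,\qquad\text{and}\qquad\#\cT<\infty\text{ a.s.\ if }\sum_kw_k<\infty .
\]
Under {\rm (R)}, the series $\sum_kw_k$ diverges if and only if $\sum_{k\ge2}e_k/\log k=\infty$.
\end{theorem}

For comparison, for birth-and-death chains with a regular drift of order $1/x$, the test of~\cite{cfr} amounts to the divergence of $\sum_ke_k/k$. Section~\ref{sec:critical} translates both tests into conditions on the increment moments.

The divergent half of Theorem~\ref{thm:main} holds in all dimensions $d\ge2$. It needs neither the Markov property nor upper bounds on the probability of escape.

\begin{theorem}\label{thm:inf}
Suppose that $d\ge2$ and that {\rm (B), (D)} and {\rm (U)} hold. Let $e_k\in(0,1]$ be such that, for all sufficiently large $k$ and all $n$,
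\begin{equation}\label{eq:escape}
\Pr(\xi_m\notin B_k\text{ for all }m\ge n\mid\cF_n)\ge e_k,\text{ on }\{\xi_n\notin B_{k+1}\}.
\end{equation}
If $\sum_kw_k=\infty$, and in particular if $\sum_{k\ge2}e_k/\log k=\infty$, then $\#\cT=\infty$ a.s. Moreover, for some $c>0$, a.s.\ the interval $[\sigma_{k-1},\sigma_k)$ contains at least $2^{ck}$ cut times for infinitely many $k$.
\end{theorem}

The difference from dimension one comes from the next theorem, which applies to recurrent walks as well.

\begin{theorem}\label{thm:local}
Suppose that $d\ge2$, that {\rm (B)} and {\rm (U)} hold, and that $\Exp(\theta_n\mid\cF_n)=0$ for all $n$. There are $c>0$ and $R_0<\infty$, depending only on $d$, $b$ and $\eps$, with the following property. Let $v\in\R^d$ be a unit vector, let $T(y):=\min\{n:v\cdot\xi_n\ge y\}$, and let $R\ge R_0$. Then, with probability at least $c$, there are at least $R^c$ times $n<T(R)$ such that $\xi[0,n]\subseteq B(0,R/10)$ and
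\[
\xi_m\notin\xi[0,n]\ \text{ and }\ v\cdot\xi_m>0,\quad\text{for all }n<m\le T(R).
\]
\end{theorem}

This is false for $d=1$, where points of increase are rare~\cite{peres}. For Brownian motion, the existence of cut points in the plane is a theorem of Burdzy~\cite{burdzy}, and for simple random walk their number is governed by the intersection exponent~\cite{lawler96}. Theorem~\ref{thm:local} extends the phenomenon to martingales whose transition law may depend on the entire past, even with the aim of running into it. The proof uses no scaling limit.

Some restriction on the dimension is needed in Theorem~\ref{thm:main}. Under (M), write $\mu(x):=\Exp_x\theta_0$, $M(x):=\Exp_x(\theta_0\theta_0^\top)$ and $\hat x:=x/\|x\|$.

\begin{proposition}\label{prop:five}
Suppose that $d\ge5$, that {\rm (B), (D), (U), (M)} and {\rm (R)} hold, and that $\Xi$ is transient. Suppose that $M(x)-M_\infty(\hat x)\to0$ as $\|x\|\to\infty$, for a continuous function $M_\infty$ on the unit sphere. Then $\#\cT=\infty$ a.s.
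\end{proposition}

The following remains open.

\begin{problem}
Find a necessary and sufficient condition for $\#\cT=\infty$ when $d\ge4$, assuming only (B), (D), (U) and (M).
\end{problem}

Below, $c$ and $C$ denote positive, finite constants that may change from line to line. They may depend on the law of $\Xi$, but not on the scale under consideration.

\section{Application to the critical case}
\label{sec:critical}

Suppose that (M) holds, and define the \emph{effective dimension} at $x\neq0$ by
\[
\kappa(x):=\frac{\operatorname{tr}M(x)+2x\cdot\mu(x)}{\hat x^\top M(x)\hat x}.
\]
For the elliptic random walks of~\cite{gmmw,lmw}, $\kappa$ tends to the constant written there as $V/U$. The theorem on separating annuli in~\cite{lmw} covers $V/U>2$, and the critical case is $\kappa\to2$.

\begin{theorem}\label{thm:critical}
Suppose that $d\ge2$, that {\rm (B), (D), (U)} and {\rm (M)} hold, and that for some $\beta>0$ and $\gamma\ge0$, as $\|x\|\to\infty$,
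\begin{equation}\label{eq:kappa}
\kappa(x)=2+\frac1{\log\|x\|}+\frac{\beta+o(1)}{\log\|x\|\,(\log\log\log\|x\|)^\gamma}.
\end{equation}
Then $\Xi$ is transient, and the following hold a.s.
\begin{itemize}
\item[(a)] If $\gamma\le1$, then $\#\cT=\infty$.
\item[(b)] If $\gamma>1$ and $d\le4$, then $\#\cT<\infty$.
\item[(c)] If $\gamma>1$, $d\ge5$, and $M$ is as in Proposition~\ref{prop:five}, then $\#\cT=\infty$.
\end{itemize}
\end{theorem}

For birth-and-death chains the transition occurs much further from recurrence, at $\gamma=1$ in the family $\kappa(x)=2+(\log\log x)^{-\gamma}$~\cite{cfr}. The one-dimensional analogues of \emph{all} the walks in Theorem~\ref{thm:critical} have finitely many cutpoints~\cite{lmw}. The condition of~\cite{hh} also fails for all these walks, because their Green functions decay no faster than a power of $\log\|x\|$.

Examples exist in every dimension. The nearest-neighbour walk that, for large $\|x\|$, increases or decreases its $i$th coordinate with probability $\frac1{2d}\pm a(x)x^{(i)}\|x\|^{-2}$ has $M(x)=I/d$ and $\kappa(x)=d(1+4a(x))$. There are also zero-drift examples, with $M(x)$ proportional to $I+\rho(x)\hat x\hat x^\top$ and $\kappa=(d+\rho)/(1+\rho)$. These can be realized by bounded symmetric jumps, because every matrix in a compact set of positive-definite matrices is a non-negative combination of matrices $yy^\top$, with $y$ in a fixed finite subset of $\Z^d$~\cite{mw}.

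\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $\varphi(t):=\beta(\log\log t)^{-\gamma}$. For $\lambda>0$ and $t\ge3$, let $F_\lambda(t):=\exp(-\lambda\int_3^ts^{-1}\varphi(s)\,ds)$, which decreases to $0$. Put $t=\log\|x\|$. By Taylor's formula, \eqref{eq:kappa}, and the fact that $\varphi'(t)=o(\varphi(t)^2/t)$,
\begin{align*}
\Exp_xF_\lambda(\log\|\xi_1\|)-F_\lambda(t)
&=\frac{\hat x^\top M(x)\hat x}{2\|x\|^2}\bigl(F_\lambda''(t)+(\kappa(x)-2)F_\lambda'(t)\bigr)+O\bigl(\|x\|^{-3}F_\lambda(t)\bigr)\\
&=\frac{\hat x^\top M(x)\hat x}{2\|x\|^2}\cdot\frac{\lambda\varphi(t)^2F_\lambda(t)}{t^2}\,\bigl(\lambda-1+o(1)\bigr).
\end{align*}
So, outside a large ball, $F_{1/2}(\log\|\xi_n\|)$ is a supermartingale and $F_2(\log\|\xi_n\|)$ is a bounded submartingale. Optional stopping applied to the first gives transience and the lower bound, and applied to the second gives the upper bound, in
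\[
1-\frac{F_{1/2}((k+1)\log2)}{F_{1/2}(k\log2)}\le e_k\le1-\frac{F_2((k+2)\log2)}{F_2((k-1)\log2)},
\]
for large $k$. Thus $c\varphi(k)/k\le e_k\le C\varphi(k)/k$. Hence (R) holds, and $\sum_ke_k/\log k$ diverges if and only if $\gamma\le1$. Now apply Theorem~\ref{thm:inf}, Theorem~\ref{thm:main} and Proposition~\ref{prop:five}.
\end{proof}

\section{The series test}

The sum $\sum_kw_k$ plays the role of a capacity for the kernel $1/e_{j,k}$, in the spirit of~\cite{bpp}. We need only the following elementary facts.

\begin{lemma}\label{lem:series}
Let $e_k\in(0,1]$, and define $w_k$ by~\eqref{eq:w}.
\begin{itemize}
\item[(a)] We have $0\le w_k\le e_k$.
\item[(b)] If $\sum_ke_k=\infty$ and $\sum_kw_k<\infty$, there is a summable sequence $\nu_k\ge0$ with
\begin{equation}\label{eq:dual}
\sum_{k\ge j}\frac{\nu_k}{e_{j,k}}\ge1,\text{ for all }j\ge1.
\end{equation}
\item[(c)] If $\sum_kw_k<\infty$, then $\sum_ke_k/\log(k+1)<\infty$. The converse holds under {\rm (R)}.
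\end{itemize}
\end{lemma}

\begin{proof}
Since $e_{j,k}\ge e_{j,k-1}$, induction gives $0\le\sum_{j<k}w_j/e_{j,k}\le1$. This proves (a). Write $W:=\sum_kw_k$.

For (b), solve $\sum_{k=j}^n\nu^n_k/e_{j,k}=1$ successively for $j=n,n-1,\dots,1$. As in (a), $\nu_k^n\ge0$. Summing $w_j\nu_k^n/e_{j,k}$ over $j\le k\le n$ in two ways gives $\sum_{k\le n}\nu^n_k=\sum_{j\le n}w_j\le W$. Let $\nu$ be a pointwise subsequential limit of $\nu^n$. Then $\sum_k\nu_k\le W$, and $1\le\sum_{k=j}^N\nu_k/e_{j,k}+W/e_{j,N}$ for all $N\ge j$. Let $N\to\infty$.

For (c), put $v_k:=e_k/\log(k+1)$ and $V_n:=\sum_{k\le n}v_k$. By~\eqref{eq:w},
\begin{equation}\label{eq:pair}
V_n=\sum_{j\le n}w_j\sum_{k=j}^n\frac{v_k}{e_{j,k}}.
\end{equation}
Suppose that $W<\infty$, and let $K:=2W+1$. The terms with $e_{j,k}>K$ contribute at most $V_n/2$. For $k>j$ we have $e_k/e_{j,k}\le\log(e_{j,k}/e_{j,k-1})$, so the other terms telescope, and
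\[
V_n\le2\sum_jw_j\frac{1+\log(K/e_j)}{\log(j+1)}.
\]
The $j$th term is at most $Cw_j$ if $e_j\ge j^{-2}$. Otherwise it is at most $Ce_j^{3/4}\le Cj^{-3/2}$, by (a). So $V_n$ is bounded. Conversely, (R) gives $\sum_{k=j}^{2j}v_k/e_{j,k}\ge c$ for all $j$, and then~\eqref{eq:pair} yields $V_{2n}\ge c\sum_{j\le n}w_j$.
\end{proof}

\section{Hitting probability estimates}

In this section (B), (D) and (U) are in force. By (U), $\Exp((v\cdot\theta_n)^2\mid\cF_n)\ge2\eps$ for every unit vector $v\in\R^d$. Call a curve in $\R^d$ \emph{$(K,r)$-admissible} if it has length at most $Kr$ and stays at distance at least $4r$ from the origin. When the drift is identically zero, the second requirement is dropped.

\begin{lemma}\label{lem:tube}
There are $r_0\ge1$ and $c_K>0$, depending only on $d$, $b$, $\eps$, and in the case of $c_K$ on $K$, such that the following holds. Let $r\ge r_0$, let $T$ be a finite stopping time, and let $\Gamma$ be an $\cF_T$-measurable $(K,r)$-admissible curve that starts within distance $r$ of $\xi_T$. Given $\cF_T$, with probability at least $c_K$ the walk comes within distance $r$ of the end of $\Gamma$ before leaving the $3r$-neighbourhood of $\Gamma$.
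\end{lemma}

\begin{proof}
Take $z\in\Gamma$ and $f(x):=\|x-z\|^{-\gamma}$. While $\rho:=\|\xi_n-z\|\in(r,3r]$, the drift is at most $b/r$, so Taylor's formula gives
\[
\Exp(f(\xi_{n+1})-f(\xi_n)\mid\cF_n)\ge\tfrac\gamma2\rho^{-\gamma-2}\bigl(2\eps(\gamma+2)-b^2-6b-O(1/\rho)\bigr).
\]
This is non-negative if $\gamma$, and then $r_0\ge2b$, are large. By optional stopping, a walk in $B(z,2r)$ reaches $B(z,r)$ before leaving $B(z,3r)$ with conditional probability at least $2^{-\gamma}(2^{-\gamma}-3^{-\gamma})$. Apply this in turn at no more than $K+1$ points of $\Gamma$, spaced at most $r$ apart.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that~\eqref{eq:escape} holds. For all sufficiently large $j$, all $k\ge j$, and all finite stopping times $T$,
\[
\Pr(\xi_n\notin B_j\text{ for all }n\ge T\mid\cF_T)\ge\frac{e_{j,k}}{2+e_{j,k}},\text{ on }\{\xi_T\notin B_{k+1}\}.
\]
\end{lemma}

\begin{proof}
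Let $q_i$ be the conditional probability of visiting $B_i$ from time $T$ onwards. For $j\le i\le k$, the first such visit to $B_{i+2}$ takes place outside $B_{i+1}$, so $q_i\le(1-e_i)q_{i+2}$. Hence $q_j^2\le q_jq_{j+1}\le\prod_{i=j}^k(1-e_i)\le\exp(-e_{j,k})$. Finally, $1-\exp(-t/2)\ge t/(2+t)$.
\end{proof}

For the rest of the section we assume (M). A function $h$ is \emph{harmonic} at $x$ if $\Exp_xh(\xi_1)=h(x)$. We use the following Harnack inequality of Kuo and Trudinger~\cite{kt90,kt96}.
\begin{quote}
Consider a zero-drift Markov chain on $\Z^{d'}$ satisfying (B) and (U). There are $r_1,C<\infty$, depending only on $d'$, $b$ and $\eps$, such that if $r\ge r_1$, $z\in\Z^{d'}$, and $h:\Z^{d'}\to[0,\infty)$ is harmonic on $B(z,2r)$, then $h(x)\le Ch(y)$ for all $x,y\in B(z,r)$.
\end{quote}
To include a drift we adapt a familiar device, absorbing it in an additional variable.

\begin{lemma}\label{lem:harnack}
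Let $r$ be sufficiently large, let $\Gamma$ be a $(K,r)$-admissible curve joining $x,y\in\Z^d$, and let $h\ge0$ be harmonic on the $3r$-neighbourhood of $\Gamma$. Then $h(x)\le C_Kh(y)$.
\end{lemma}

\begin{proof}
By chaining, it suffices to compare the values of $h$ on $B(z,r)$ when $h$ is harmonic and $\|\mu\|\le b/r$ on $B(z,2r)$. Let $\delta(x,u):=\mu(x)\cdot u/2$ if $\|u\|=1$, and $\delta(x,u):=0$ otherwise. For large $r$, $q(x,u):=\Pr_x(\theta_0=u)-\delta(x,u)$ is a mean-zero law that gives mass at least $\eps/2$ to each unit vector.

We define a chain on $\Z^{d+1}$. Fix an integer $L\ge12b/\eps$. From a point $(x,t)$ within distance $2r$ of $(z,\lceil3r\rceil)$, with probability $1/2$ the chain takes a symmetric step $(0,\pm1)$. Otherwise it takes the step $(u,\eta)$, where $u$ has law $q(x,\cdot)$ and, given $u$, $\eta\in\{0,\pm L\}$ has mean $t\delta(x,u)/q(x,u)$ and vanishes with probability at least $1/2$. This is possible since that mean is at most $6b/\eps$ in modulus. Elsewhere the chain moves as simple random walk.

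As $\sum_u\delta(x,u)=0$, this chain has zero drift, and it satisfies (B) and (U) with constants that do not depend on $r$. The function $(x,t)\mapsto h(x)t^+$ is harmonic for it on the ball in question, because
\[
\sum_uh(x+u)\bigl(tq(x,u)+t\delta(x,u)\bigr)=th(x).
\]
Apply the inequality of Kuo and Trudinger.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $\Xi$ is transient. Then the escape probabilities~\eqref{eq:e} are positive and $\sum_ke_k=\infty$. Moreover, there is $k_0$ such that
\begin{equation}\label{eq:upper}
\Pr_x(\Xi\text{ never visits }B_j)\le Ce_{j,k},\text{ for all }k\ge j\ge k_0\text{ and }x\in B_{k+2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $h(x):=\Pr_x(\Xi\text{ never visits }B_k)$ is harmonic off $B_k$. For large $k$ the walk cannot jump over the annulus $B_{k+2}\setminus B_{k+1}$. So the minimum of $h$ on this annulus is $e_k$, and its maximum there bounds $h$ on $B_{k+2}$. Lemma~\ref{lem:harnack} now gives~\eqref{eq:upper} for $j=k$. In general, a walk that avoids $B_j$ either avoids $B_k$, or visits $B_{i+1}$ but not $B_i$ for some $j\le i<k$. The strong Markov property then gives~\eqref{eq:upper}.

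If $e_k=0$ for some $k\ge k_0$, then~\eqref{eq:upper} shows that $B_k$ is visited infinitely often, contradicting transience. Positivity for smaller $k$ follows from (U). If $\sum_ke_k<\infty$, then for large $j$ the ball $B_j$ is visited with probability at least $1/2$ from every starting point, which again contradicts transience.
\end{proof}

\section{Proofs of Theorems~\ref{thm:inf} and~\ref{thm:local}: Infinitely many cut times}

As in~\cite{jp,cfr,lmw}, we use second moments. We weight each candidate for a cut time by the reciprocal of its conditional probability of success, with the result that only lower bounds on such probabilities are needed.

\begin{lemma}\label{lem:second}
Let $T_1\le\dots\le T_N$ be finite stopping times, let $\tau_i>T_i$ be stopping times, and let $G_i\in\cF_{T_i}$ satisfy $\Pr(G_i)\ge p>0$. Suppose that there are constants $K_{ij}$ such that, for $i\le j$,
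\[
\Pr(\tau_i=\infty\mid\cF_{T_j})\ge1/K_{ij},\text{ on }G_i\cap\{\tau_i>T_j\}.
\]
Write $C_i:=G_i\cap\{\tau_i=\infty\}$. Then for every probability vector $\nu$,
\[
\Pr\Bigl(\sum_i\nu_iK_{ii}\ind_{C_i}\ge\frac p2\Bigr)\ge\frac{p^2}{8\sum_{i\le j}\nu_i\nu_jK_{ij}}.
\]
\end{lemma}

\begin{proof}
Let $p_i:=\Pr(\tau_i=\infty\mid\cF_{T_i})$ and $W:=\sum_i\nu_i\ind_{C_i}/p_i$. Then $\Exp W\ge p$ and $W\le\sum_i\nu_iK_{ii}\ind_{C_i}$. For $i\le j$, conditioning twice on $\cF_{T_j}$ gives
\[
\Exp\frac{\ind_{C_i}\ind_{C_j}}{p_ip_j}\le\Exp\frac{\ind_{G_i}\ind\{\tau_i>T_j\}}{p_i}\le K_{ij}\,\Exp\frac{\ind_{C_i}}{p_i}\le K_{ij}.
\]
The Paley--Zygmund inequality completes the proof.
\end{proof}

For Theorem~\ref{thm:local}, the candidates are record times of the \emph{height} $Y_n:=v\cdot\xi_n$; record times of a martingale are also the starting point in~\cite{bgs,hh}. If the future is required to stay above the record, it survives each doubling of its height with probability about $1/2$. Then $K_{ij}$ decays like the reciprocal of the distance between the levels, and the second moment method fails by a logarithm. However, at a positive fraction of scales the past leaves room for the future to dip below the record and come back. Each such scale gains a constant factor, and the logarithm disappears.

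\begin{proof}[Proof of Theorem~\ref{thm:local}]
In this proof, constants depend only on $d$, $b$ and $\eps$. The martingale $Y$ has bounded increments with conditional variance at least $2\eps$, so every $T(y)$ is finite. Let $K\ge1$ be a constant, chosen in Step~1, and let $J$ be the largest integer with $120K2^J\le R$. Fix an integer $y\in[2^{J-1},2^J)$.

\smallskip\noindent\emph{Step 1: the shape of the past.}
Put $t_i:=T(y-2^i+1)$, so that $0=t_J\le\dots\le t_0=T(y)$. For $1\le i\le J$ put
\[
d_i:=\max_{t_i\le n\le t_{i-1}}\|\xi_n-\xi_{t_i}\|.
\]
We claim that
\begin{equation}\label{eq:tail}
\Pr(d_i>a\mid\cF_{t_i})\le C2^i/a,\text{ for }a\ge2^i.
\end{equation}
We may assume that $t_i<t_{i-1}$. Let $\rho$ be the minimum of $t_{i-1}$ and the first time after $t_i$ at which $\|\xi_n-\xi_{t_i}\|>a$. On $[t_i,\rho]$ the martingale $X_n:=y-2^{i-1}+1+b-Y_n$ starts below $2^i+b$ and takes values in $[0,2^i+a+2b]$. Hence $\Exp(X_\rho^2\mid\cF_{t_i})\le C2^ia$, and so $\Exp(\rho-t_i\mid\cF_{t_i})\le C2^ia$. Since $\xi_n$ is a martingale with bounded increments, also $\Exp(\|\xi_\rho-\xi_{t_i}\|^2\mid\cF_{t_i})\le C2^ia$. Markov's inequality gives~\eqref{eq:tail}.

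Let $m_i$ be the least integer $m\ge0$ with $d_i\le K2^{i+m/2}$. By~\eqref{eq:tail}, $\Pr(m_i>m\mid\cF_{t_i})\le CK^{-1}2^{-m/2}$, so we can fix $K$ such that $\Exp(2^{m_i/4}\mid\cF_{t_i})\le2^{1/8}$. Then $\prod_{i=j}^J2^{m_i/4-1/8}$ is a supermartingale as $j$ decreases. By the maximal inequality, the event
\[
G_y:=\Bigl\{\sum_{i=j}^Jm_i\le\frac{J-j+1}2+4\text{ for all }1\le j\le J\Bigr\}\in\cF_{T(y)}
\]
has probability at least $1/2$. On $G_y$ we have $d_i\le K2^{i+(J-i+1)/4+2}$, so $\sum_id_i\le12K2^J$, and therefore
\[
\Pi:=\xi[0,T(y)]\subseteq B(0,R/10).
\]

Call $j\in\{1,\dots,J\}$ \emph{bad} if it lies in one of the intervals $[i,i+m_i)$, and \emph{good} otherwise. If $j$ is good, then $d_i\le K2^{(i+j)/2}$ for all $i\le j$, so $\sum_{i\le j}d_i\le4K2^j$. With $z_j:=\xi_{t_j}$, it follows that
\begin{equation}\label{eq:shape}
\Pi\subseteq\{x:v\cdot x<y-2^j+1\}\cup B(z_j,4K2^j),\text{ for good }j.
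\end{equation}
We also have, always, $\Pi\subseteq\{x:v\cdot x<y+b\}$.

To count the bad scales, fix $j$. Let $i_0$ be the least $i\le j$ with $i+m_i>j$, or $i_0=j$ if there is none. The intervals $[i,i+m_i)$ with $i\ge i_0$ cover $[i_0,j)$ and all bad scales in $[j,J]$. So, on $G_y$,
\begin{equation}\label{eq:bad}
\#\{\text{bad scales in }[j,J]\}\le\sum_{i=i_0}^Jm_i-(j-i_0)\le\frac{J-j+1}2+4.
\end{equation}

\smallskip\noindent\emph{Step 2: survival of the future.}
Let $\tau_y$ be the first time $m\in(T(y),T(R)]$ at which $\xi_m\in\Pi$ or $Y_m\le0$, with $\tau_y:=\infty$ if there is none. Fix $j_0$ with $2^{j_0}\ge\max(20r_0,4b)$. Optional stopping gives the gambler's ruin bound: for $b<h<h'$, from a height of at least $y+h$ the walk reaches height $y+h'$ before falling to $y+b$ or below with conditional probability at least $(h-b)/h'$.

We claim that there is $c_1\in(0,1/2]$ such that, for $j_0\le j\le J-2$, on $\{\tau_y>T(y+2^j)\}$,
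\begin{equation}\label{eq:gain}
\Pr\bigl(\tau_y>T(y+2^{j+1})\bigm|\cF_{T(y+2^j)}\bigr)\ge\tfrac12-b2^{-j-1}+c_1\ind\{j\text{ is good}\}.
\end{equation}
The first two terms come from the gambler's ruin event. Suppose that $j$ is good, and let $x:=\xi_{T(y+2^j)}$. Since $d\ge2$, there is a unit vector $u\perp v$ with $u\cdot(x-z_j)\ge0$. Consider the curve that goes from $x$ a distance $5K2^j$ in direction $u$, then in direction $-v$ down to height $y-2^{j-1}$, and then in direction $v$ up to height $y+3\cdot2^j$.

Take $r:=2^j/20$. Points within $3r$ of the first segment have height between $y+b$ and $y+2^{j+1}$. Points within $3r$ of the other two segments lie outside $B(z_j,4K2^j)$ and have height greater than $y-2^j+1>0$. By~\eqref{eq:shape}, none of these points belongs to $\Pi$. Apply Lemma~\ref{lem:tube} to the first two segments, and then to the third. With conditional probability at least $c_1$, the walk falls below height $y$ before time $T(y+2^{j+1})$, and yet $\tau_y>T(y+2^{j+1})$. This event is disjoint from the gambler's ruin event, which proves~\eqref{eq:gain}.

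From height $y+2^{J-1}$, the gambler's ruin bound gives probability at least $c$ of surviving until $T(R)$. Multiply the bounds~\eqref{eq:gain}, use~\eqref{eq:bad}, and note that $\prod_{i\ge j_0}(1-b2^{-i})>0$. With $2^\delta:=(1+2c_1)^{1/2}$ we obtain, for $j_0\le j\le J-1$,
\begin{equation}\label{eq:survive}
\Pr(\tau_y=\infty\mid\cF_{T(y+2^j)})\ge c\,2^{-(1-\delta)(J-j)},\text{ on }G_y\cap\{\tau_y>T(y+2^j)\}.
\end{equation}

\smallskip\noindent\emph{Step 3: the second moment.}
Let $\cY$ be the set of multiples of $2^{j_0}$ in $[2^{J-1},2^J)$. The times $T(y)$, $y\in\cY$, are distinct. For $y\le y'$ in $\cY$ we have
\begin{equation}\label{eq:kernel}
\Pr(\tau_y=\infty\mid\cF_{T(y')})\ge c\Bigl(\frac{1+y'-y}{2^J}\Bigr)^{1-\delta},\text{ on }G_y\cap\{\tau_y>T(y')\}.
\end{equation}
Indeed, if $2^j\le y'-y<2^{j+1}$, the walk survives until $T(y+2^{j+1})$ with probability at least $1/4$, by the gambler's ruin bound, and then~\eqref{eq:survive} applies. If $y'=y$, use (U) to take a bounded number of unit steps, each raising the height by at least $d^{-1/2}$. The walk then survives until $T(y+2^{j_0})$, and again~\eqref{eq:survive} applies.

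Apply Lemma~\ref{lem:second} with $\nu$ uniform on $\cY$ and $K_{yy'}$ the reciprocal of the bound in~\eqref{eq:kernel}. As $\delta>0$, we have $\sum_{y\le y'}\nu_y\nu_{y'}K_{yy'}\le C$. Also $\nu_yK_{yy}\le C2^{-\delta J}$. So, with probability at least $c$, the event $G_y\cap\{\tau_y=\infty\}$ occurs for at least $c2^{\delta J}$ levels $y\in\cY$. Each of the corresponding times $T(y)$ has the required properties.
\end{proof}

Next we remove the assumption of zero drift.

\begin{lemma}\label{lem:Lk}
Suppose that {\rm (B), (D)} and {\rm (U)} hold. There is $c>0$ such that, for all large $k$, the event $L_k$ that at least $2^{ck}$ times $n\in[\sigma_{k-1},\sigma_k)$ satisfy $\xi[0,n]\cap\xi[n+1,\sigma_{k+1}]=\emptyset$ has $\Pr(L_k\mid\cF_{\sigma_{k-1}})\ge c$.
\end{lemma}

\begin{proof}
Put $R:=2^{k-1}$ and $S:=\sigma_{k-1}$, and condition on $\cF_S$. Let $v:=\xi_S/\|\xi_S\|$. For an integer $\lambda$, let $S'$ be the minimum of $S+\lambda R^2$ and the first time after $S$ at which $\|\xi_n\|\le R/2$. Write $\mu_n:=\Exp(\theta_n\mid\cF_n)$ and $p_n(u):=\Pr(\theta_n=u\mid\cF_n)$, and set
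\[
\eta_n:=-\frac{\mu_n\cdot\theta_n}{2p_n(\theta_n)}\ind\{\|\theta_n\|=1\},\qquad Z:=\prod_{S\le n<S'}(1+\eta_n).
\]
Then $\Exp(\eta_n\mid\cF_n)=0$ and $\Exp(\eta_n\theta_n\mid\cF_n)=-\mu_n$. For $S\le n<S'$ we have $|\eta_n|\le b/(\eps R)\le1/2$. So $Z$ is the density of a probability measure $\mathbb{Q}$, and $\Exp Z^2\le C(\lambda)$, uniformly in $k$.

Under $\mathbb{Q}$, the walk $\xi_{S+n}-\xi_S$, run up to time $S'-S$ and then continued as an independent simple random walk, satisfies the hypotheses of Theorem~\ref{thm:local} with $\eps/2$ for $\eps$. Apply that theorem with $4R$ in place of $R$. On the event it provides, the height stays above $-2R/5$ until time $T(4R)$. The mean exit time of the height from $(-R,4R)$ is at most $CR^2$. So for a suitable fixed $\lambda$, with probability at least $c/2$ the event occurs and $T(4R)\le\lambda R^2$.

In that case $S+T(4R)\le S'$, so the event concerns $\Xi$ itself, and $\sigma_{k+1}\le S+T(4R)$. The times it provides precede $\sigma_k$. After any one of them, and until $\sigma_{k+1}$, we have $v\cdot\xi_m>\|\xi_S\|>R$, so the walk also avoids $\xi[0,S-1]$. Thus $\mathbb{Q}(L_k)\ge c/2$, and $\Pr(L_k)\ge\mathbb{Q}(L_k)^2/\Exp Z^2$ by the Cauchy--Schwarz inequality.
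\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
By Lemma~\ref{lem:series}(c) we may assume that $\sum_kw_k=\infty$. Let $\tau_k$ be the first visit to $B_k$ after $\sigma_{k+1}$. On $C_k:=L_k\cap\{\tau_k=\infty\}$, all the times counted in $L_k$ are cut times.

Fix $m$, and take $n$ large enough that $\sigma_{n-1}\ge m$ and that Lemmas~\ref{lem:lower} and~\ref{lem:Lk} apply from index $n$ on. Choose $N$ with $W:=\sum_{k=n}^Nw_k\ge2$. We use Lemma~\ref{lem:second}, conditionally on $\cF_m$, with $T_k=\sigma_{k+1}$, $G_k=L_k$ and $\nu_k=w_k/W$ for $n\le k\le N$. By Lemma~\ref{lem:lower} we may take $K_{jk}=1+2/e_{j,k}$, and~\eqref{eq:w} gives
\[
\sum_{j\le k}\nu_j\nu_kK_{jk}\le1+2/W\le2.
\]
Hence $\Pr(\bigcup_{k\ge n}C_k\mid\cF_m)\ge c$, with $c$ independent of $m$ and $n$. Letting $n\to\infty$ gives $\Pr(C_k\text{ i.o.}\mid\cF_m)\ge c$ for every $m$. By L\'evy's zero--one law, $C_k$ occurs infinitely often a.s.
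\end{proof}

For the rest of the paper we write
\[
\Pi_a:=\xi[0,\sigma_a],\qquad A_a:=\{\Pi_a\cap\xi[\sigma_{a+1},\infty)=\emptyset\}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $\gamma:=d-9/4$, and let $y\in B_k\setminus B_{k-1}$ with $k$ large. Put $f(x):=\|M_\infty(\hat y)^{-1/2}(x-y)\|^{-\gamma}$. Since $\gamma+2<d$, Taylor's formula shows that $f(\xi_n)$ is a supermartingale while $r_2<\|\xi_n-y\|\le\delta\|y\|$, for constants $\delta<1/2$ small and $r_2$ large. So each time the walk enters $B(y,\delta\|y\|/2)$, it visits $y$ before leaving $B(y,\delta\|y\|)$ with probability at most $C2^{-\gamma k}$.

After each such exit, Lemma~\ref{lem:tube} shows that with probability at least $c$ the walk leaves $B_{k+2}$ without re-entering the smaller ball. It then never returns with probability at least $e_{k+1}$, which is at least $ck^{-C}$ by (R). Therefore
\[
\Pr_x(\Xi\text{ visits }y)\le Ck^C2^{-\gamma k},\text{ whenever }\|x-y\|>\|y\|/2.
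\]
Apply this at time $0$ and at time $\sigma_{a+1}$. For large $j$,
\[
\Pr(A_a^{\mathrm c})\le\Pr(\Xi\text{ visits }B_j\text{ after }\sigma_{a+1})+C\sum_{k>j}k^C2^{(d-2\gamma)k}.
\]
Here $d-2\gamma<0$, so transience gives $\Pr(A_a)\to1$. With Lemma~\ref{lem:Lk}, we get $\Pr(L_k\cap A_k\text{ i.o.}\mid\cF_m)\ge c$ for every $m$. On $L_k\cap A_k$ there is a cut time in $[\sigma_{k-1},\sigma_k)$, and L\'evy's zero--one law completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Finitely many cut times}

The divergent case of Theorem~\ref{thm:main} is contained in Theorem~\ref{thm:inf}, and its last assertion is Lemma~\ref{lem:series}(c). So assume the hypotheses of Theorem~\ref{thm:main}, with $\sum_kw_k<\infty$. A cut time in $[\sigma_a,\sigma_{a+1})$ forces $A_a$, so it is enough to show that only finitely many of the $A_a$ occur.

The event $A_a$ allows the future to return deep into the region already explored. We first show that the past is a substantial obstacle to this. We then use an idea from~\cite{jlp,bpp}: conditionally on one cut, many more are expected, so that a first moment bound controls the probability of having any.

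For large $i$, set $r:=2^{i-5}$, $z_i:=(3\cdot2^{i-1},0,\dots,0)$, and
\[
S_i:=\{x:2^i-b<\|x\|\le2^i+b\},\qquad D_i:=B_{i+1}\setminus B_{i-1},\qquad U_i:=B(z_i,r).
\]
Let $g_D(x,y)$ be the expected number of visits to $y$, starting from $x$, before leaving $D$. The Green function can be very irregular under our assumptions. We therefore use a weighted count of intersections (cf.~\cite{lps}), with weights that make the irregularity cancel.

\begin{lemma}\label{lem:meet}
Let $i$ be large, let $D\supseteq D_i$ be finite, let $x\in S_i$, and put $\Lambda:=\sum_{y\in U_i}g_D(x,y)$. Then $\Lambda\ge cr^2$. The ranges of two independent walks, started at $x$ and stopped on leaving $D$, have a common point in $U_i$ with probability at least $c$ if $d\le3$, and at least $c\Lambda^2/(\Lambda^2+ir^4)$ if $d=4$.
\end{lemma}

\begin{proof}
Write $g(y):=g_D(x,y)$ and $g(E):=\sum_{y\in E}g(y)$. By Lemma~\ref{lem:tube}, the walk reaches $B(z_i,r/2)$ before leaving $D_i$ with probability at least $c$. In $U_i$ the process $\|\xi_n-z_i\|^2$ has drift at most $C$, so the walk then stays in $U_i$ for a mean time of at least $cr^2$. Thus $\Lambda\ge cr^2$.

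Fix $w\in U_i$. Below, $\rho$ and $s$ are powers of $2$ with $s_0\le\rho\le s\le r$, where $s_0$ is a large constant power of $2$. From any starting point, the mean time spent in $B(w,\rho)$ before leaving $B(w,4s)$ is at most $C\rho s$. To see this, let $t$ be the first coordinate of $\xi_n-w$, and consider
\[
(\rho^2+t^2)^{1/2}+C_1s\exp(\lambda t/s).
\]
The first term is convex and $1$-Lipschitz, so by (U) and (D) its drift in $B(w,4s)$ is at least $(c/\rho)\ind\{|t|\le\rho\}-C/r$. If $\lambda$, and then $C_1$ and $s_0$, are large, the drift of the second term exceeds $C/r$. The sum lies in $[0,Cs]$, and optional stopping gives the claim.

Say that an \emph{excursion} begins when the walk enters $B(w,s)$ and ends when it next leaves $B(w,4s)$. Let $n_s$ be the expected number of excursions before leaving $D$, starting from $x$. Let
\[
\gamma_s:=\max\{g_{B(w,4s)}(y,w):\|y-w\|>s/2\}.
\]
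By the strong Markov property on entry to $B(w,s/2)$ and Lemma~\ref{lem:harnack}, each excursion makes at least $c\gamma_s$ visits to $w$ on average. Hence
\begin{equation}\label{eq:exc}
g(w)\ge c\gamma_sn_s,\qquad\text{and}\qquad g(B(w,\rho))\le C\rho s\,n_s.
\end{equation}
In the same way, Lemma~\ref{lem:harnack} gives $g_D(y,w)\le Cg(w)$ for $\|y-w\|>r/2$. If $\rho/2<\|y-w\|\le\rho$, split the walk from $y$ at its exits from $B(w,4\rho),B(w,8\rho),\dots,B(w,4r)$. This gives
\[
g_D(y,w)\le\sum_{s\ge\rho}\gamma_s+Cg(w)\le Cg(w)\Bigl(1+\sum_{s\ge\rho}\frac1{n_s}\Bigr).
\]
By (U), the final bound with $\rho=s_0$ also holds for $\|y-w\|\le s_0/2$. Using the Cauchy--Schwarz inequality and then~\eqref{eq:exc} twice, we obtain
\begin{align}
\sum_{y\in U_i}g(y)\frac{g_D(y,w)^2}{g(w)^2}
&\le C\Lambda+C\sum_{\rho\le s}g(B(w,\rho))\frac{(s/\rho)^{1/2}}{n_s^2}\nonumber\\
&\le C\Lambda+C\sum_s\frac{s^2}{n_s}
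\le C\Lambda+C\sum_s\frac{s^4}{g(B(w,s))}.\label{eq:energy}
\end{align}
Partitioning $U_i$ into $C(r/s)^d$ cells of diameter at most $s$ shows that
\begin{equation}\label{eq:cells}
\sum_{w\in U_i}\frac{g(w)}{g(B(w,s))}\le C(r/s)^d.
\end{equation}

Let $\ell(y)$ and $\ell'(y)$ be the numbers of visits to $y$ by the two stopped walks, and put $N:=\sum_{y\in U_i}\ell(y)\ell'(y)/g(y)$. Then $\Exp N=\Lambda$. Since $\Exp[\ell(y)\ell(w)]\le g(y)g_D(y,w)+g(w)g_D(w,y)$, the bounds~\eqref{eq:energy} and~\eqref{eq:cells} give
\[
\Exp N^2\le4\sum_{y,w\in U_i}\frac{g(y)g_D(y,w)^2}{g(w)}\le C\Lambda^2+C\sum_ss^4(r/s)^d.
\]
The last sum is at most $Cr^4$ if $d\le3$, and at most $ir^4$ if $d=4$. Now use $\Pr(N>0)\ge(\Exp N)^2/\Exp N^2$.
\end{proof}

Given $D\supseteq D_i$, let $\Gamma_i$ be the set of points of $U_i$ that $\Xi$ visits between time $\sigma_i$ and its next exit from $D$. For a constant $c_0>0$, call $i$ \emph{thick} if, from every $x\in S_i$, an independent walk visits $\Gamma_i$ before leaving $D$ with probability at least $c_0$. Whenever the intersection probability in Lemma~\ref{lem:meet} is bounded below, we can choose $c_0<1$ so that
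\begin{equation}\label{eq:thick}
\Pr(i\text{ is thick}\mid\cF_{\sigma_i})\ge c_0.
\end{equation}
Indeed, the probability of visiting $\Gamma_i$ from $\xi_{\sigma_i}\in S_i$ has conditional mean at least $c$, so it is at least $c/2$ with conditional probability at least $c/2$. As a function of the starting point it is harmonic on $D_i\setminus U_i$, so Lemma~\ref{lem:harnack} extends the bound to all of $S_i$.

Let $h_a(x)$ be the probability, given $\cF_{\sigma_a}$, that an independent walk started at $x$ never visits $\Pi_a$. Thus $\Pr(A_a\mid\cF_{\sigma_{a+1}})=h_a(\xi_{\sigma_{a+1}})$.

\begin{lemma}\label{lem:first}
Suppose that, for all large $a$, there are positive $\cF_{\sigma_a}$-measurable variables $\te_a$ such that
\begin{equation}\label{eq:ha}
h_a(x)\le C(\te_a+e_{a+1,k}),\text{ for all }k\ge a\text{ and }x\in B_{k+2}\setminus B_{a+1}.
\end{equation}
Let $\nu_k\ge0$ be summable, and define
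\[
V_a:=\Bigl\{\sum_{k>a}\frac{\nu_k}{\te_a+e_{a+1,k}}\ge\frac14\Bigr\}.
\]
Then a.s.\ only finitely many of the events $A_a\cap V_a$ occur.
\end{lemma}

\begin{proof}
Let $Z_k$ be the event that $B_k$ is not visited after $\sigma_{k+1}$. For large $m$, put $W:=\sum_{k>m}\nu_k\ind_{Z_k}/e_k$. By~\eqref{eq:upper}, $\Exp W\le C\sum_{k>m}\nu_k$.

For $k>a\ge m$, let $q$ be the probability, given $\cF_{\sigma_{a+1}}$, that $\xi[\sigma_{a+1},\sigma_{k+1}]$ is disjoint from $\Pi_a$. Since $\Pi_a\subseteq B_k$, the Markov property at $\sigma_{k+1}$ and~\eqref{eq:ha} give
\[
\Pr(A_a\cap Z_k\mid\cF_{\sigma_{a+1}})\ge qe_k,\qquad\Pr(A_a\mid\cF_{\sigma_{a+1}})\le Cq(\te_a+e_{a+1,k}).
\]
Dividing and summing over $k$, we find that
\begin{equation}\label{eq:cond}
\Exp(W\ind_{A_a}\mid\cF_{\sigma_{a+1}})\ge c\,\Pr(A_a\mid\cF_{\sigma_{a+1}}),\text{ on }V_a.
\end{equation}

Let $\alpha$ be the least $a\ge m$ for which $A_a\cap V_a$ occurs. For $a'<a$, on $A_a$ the event $A_{a'}$ coincides with $\{\Pi_{a'}\cap\xi[\sigma_{a'+1},\sigma_{a+1}]=\emptyset\}$. So $\{\alpha=a\}$ is the intersection of $A_a$ with an event of $\cF_{\sigma_{a+1}}$ contained in $V_a$. By~\eqref{eq:cond}, $\Exp(W\ind\{\alpha=a\})\ge c\,\Pr(\alpha=a)$. Summing over $a$ gives $\Pr(\alpha<\infty)\le C\sum_{k>m}\nu_k$, which tends to $0$ as $m\to\infty$.
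\end{proof}

It remains to construct $\te_a$ and $\nu$ such that $\sum_a\Pr(A_a\cap V_a^{\mathrm c})<\infty$. The theorem then follows from Lemma~\ref{lem:first} and the Borel--Cantelli lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\in\{2,3\}$]
Define thickness with $D=D_i$, and enlarge $k_0$ so that~\eqref{eq:thick} holds for $i\ge k_0$. Then $\Gamma_i\subseteq\Pi_{i+1}$, and the thickness of $i$ is $\cF_{\sigma_{i+1}}$-measurable. For $k_0\le j\le a$, set
\[
\omega_{j,a}:=(1-c_0)^{\#\{\text{thick }i\,:\,j+2\le i\le a-1\}},\qquad\te_a:=\sum_{j=k_0}^a\omega_{j,a}e_j.
\]
By~\eqref{eq:thick}, $\Exp\omega_{j,a}\le C\lambda^{a-j}$, where $\lambda:=1-c_0^2<1$.

Consider a walk started outside $B_{a+1}$. For $k_0\le i<a$ it first enters $B_i$ at a point of $S_i$. If $i$ is thick, it then visits $\Pi_a$ before entering $B_{i-1}$ with probability at least $c_0$. So it reaches $B_{j+1}$ without visiting $\Pi_a$ with probability at most $\omega_{j,a}$. By~\eqref{eq:upper}, the probability that it avoids $\Pi_a$ and visits $B_{j+1}$ but not $B_j$ is at most $C\omega_{j,a}e_j$ if $j\le a$, and at most $Ce_j$ if $j>a$. From $x\in B_{k+2}$, it avoids $B_k$ with probability at most $Ce_k$. It visits $B_{k_0}$ while avoiding $\Pi_a$ with probability at most $\omega_{k_0,a}\le\te_a/e_{k_0}$. Adding these bounds gives~\eqref{eq:ha}.

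Take $\nu$ from Lemma~\ref{lem:series}(b), which applies by Lemma~\ref{lem:upper}. Suppose that $V_a$ fails, and let $j\le a$ satisfy $e_{j,a}\ge\te_a/2$. Then $e_{j,k}\ge(\te_a+e_{a+1,k})/2$ for $k>a$, so the terms $k>a$ contribute at most $1/2$ to the sum in~\eqref{eq:dual}. The terms $j\le k\le a$ therefore contribute at least $1/2$, which implies that $e_j\le2\sum_{k=j}^a\nu_k$. The remaining indices $j$ form an interval ending at $a$, and together they contribute less than $\te_a/2$ to $\te_a$. Hence
\[
\te_a\le4\sum_{j=k_0}^a\omega_{j,a}\sum_{k=j}^a\nu_k,\text{ on }V_a^{\mathrm c}.
\]
Using~\eqref{eq:ha} with $k=a$, we conclude that
\[
\Pr(A_a\cap V_a^{\mathrm c})\le C\,\Exp(\te_a\ind_{V_a^{\mathrm c}})\le C\sum_{k\le a}\lambda^{a-k}\nu_k,
\]
which is summable in $a$.
\end{proof}

In dimension four, two single crossings of scale $i$ are guaranteed to meet only with probability of order $1/i$. We compensate by showing that each scale is crossed many times.

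\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=4$]
By Lemma~\ref{lem:series}(c), $\sum_ke_k/\log(k+1)<\infty$. With (R), this gives $ck^{-C}\le e_k\le Ck^{-1}\log(k+1)$. For large $a$ put $m:=\lceil a^{1/2}\rceil$, $\ell:=\lceil a^{1/6}\rceil$ and $j:=a-\ell m$. For each $i\in\{j,j+m,\dots,a-m\}$, define thickness with $D=B_{i+m}$.

We check~\eqref{eq:thick}. Let $q$ be the maximum, over starting points in $B_{i+2}\setminus B_{i+1}$, of the probability of leaving $D$ before visiting $B_i$. By Lemma~\ref{lem:lower} and~\eqref{eq:upper},
\[
q\,\frac{e_{i,i+m-1}}{2+e_{i,i+m-1}}\le Ce_i.
\]
So (R) gives $q\le C(e_i+1/m)\le C/m$. Let $\Lambda_*$ be the minimum over $x\in S_i$ of the quantity $\Lambda$ in Lemma~\ref{lem:meet}. From $S_i$, the walk spends a mean time of at least $cr^2$ in $U_i$ before leaving $D_i$. It then returns to $S_i$ before leaving $D$ with probability at least $1-q$. Thus $\Lambda_*\ge cr^2+(1-q)\Lambda_*$, and $\Lambda_*\ge cmr^2$. As $m^2\ge i$, Lemma~\ref{lem:meet} gives~\eqref{eq:thick}.

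Let $\zeta_a$ be $1-c_0$ raised to the number of thick indices among $j,j+m,\dots,a-m$. By~\eqref{eq:thick}, $\Exp\zeta_a\le(1-c_0^2)^\ell$. A walk started in $B_j$ leaves each of these balls $B_i$ in turn, at a point of $S_i$. If $i$ is thick, it then visits $\Gamma_i\subseteq\Pi_a$ before leaving $B_{i+m}$ with probability at least $c_0$. So $h_a\le\zeta_a$ on $B_j$. Together with~\eqref{eq:upper}, this gives~\eqref{eq:ha} with $\te_a:=e_{j,a}+\zeta_a$.

Take $\nu_k:=C_1e_k/\log(k+1)$, which is summable. On $\{\zeta_a\le e_a\}$, condition (R) gives
\[
\sum_{k=a+1}^{2a}\frac{\nu_k}{\te_a+e_{a+1,k}}\ge\frac{cC_1}{\log a}\sum_{k=a+1}^{2a}\frac1{a^{2/3}+k-a}\ge\frac14,
\]
if $C_1$ is large enough. Therefore $\Pr(V_a^{\mathrm c})\le\Pr(\zeta_a>e_a)\le Ca^C(1-c_0^2)^{a^{1/6}}$, which is summable.
\end{proof}

\end{document}
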